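\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dm}{|\nabla|}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dv}{div}

\title[Almost sure results for random diffusion]{Almost sure global existence and almost sure blow-up for flows with random diffusion}
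\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosenzweig and Staffilani showed that the random diffusion $\nu(1+\Dm^s)\theta\dot W$, with $\frac12<s\le1$, gives global solutions of a large class of active scalar equations, for Gevrey data and with a probability limited by the Gevrey radius. We prove an almost sure, path-by-path version. For almost every Brownian path, all data of sufficiently high finite regularity have global solutions once $\nu$ is large. For the Keller--Segel and SQG equations every order $s>0$ is allowed. The result also holds on $\R^d$ for the mass-conserving noise $\nu\Dm^s\theta\dot W$ below a Fujita-type order. The Keller--Segel equation shows that these statements are sharp in several respects. In particular, in the plane, mass-conserving random diffusion gives global solutions if $s<1$, while for $s\ge1$ every nonzero, nonnegative radial datum blows up almost surely.
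\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Consider the inviscid Patlak--Keller--Segel (PKS) equation
\begin{equation}\label{eq:KS}
\partial_t\theta+\dv\big(\theta\nabla(-\Delta)^{-1}\theta\big)=0 .
\end{equation}
On $\R^2$, the second moment of a nonzero, nonnegative, localized smooth solution decreases at a constant rate, so the solution cannot be global. A viscous term $\kappa\Delta\theta$ helps only for masses up to $8\pi\kappa$ \cite{JL,Wei}. The effect of noise on the viscous equation depends on its form. Transport noise delays blow-up \cite{FGL}, some multiplicative noises cause it with positive probability \cite{MST}, and superlinear noise can prevent it \cite{CZ}.

Building on the random damping of Glatt-Holtz and Vicol \cite{GHV}, Buckmaster et al.\ \cite{BNSW} introduced \emph{random diffusion} for the periodic surface quasi-geostrophic (SQG) equation. Rosenzweig and Staffilani \cite[Theorem 1.2]{RS} then treated a class of equations on $\R^d$ that includes \eqref{eq:KS}, with the noise $\nu(1+\Dm^s)\theta\dot W$. They take $\frac12<s\le1$ and $0<\beta<\nu^2/2$, and assume that $e^{(\al+\ep)(1+\Dm^s)}\theta^0$ is small compared with $\nu^2-2\beta$ in a Fourier--Lebesgue norm. The solution is then global for every path such that $\nu W^t\le\al+\beta t$ for all $t\geq0$. Convergence to equilibrium on the torus was shown in \cite{ARS}, and the primitive equations were studied in \cite{HLL}. All of these results on random diffusion are set in Gevrey classes.

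The event in \cite{RS} does not depend on the datum, but its probability $1-e^{-2\al\beta/\nu^2}$ stays below $1-e^{-\al}$ however strong the noise is. Moreover, the zeroth-order part of the noise, which was added to handle low frequencies, destroys conservation of mass. This suggests the following.

\begin{ques}\label{q}
Does random diffusion give global solutions for \emph{almost every} path? Can it do so on $\R^d$ while conserving mass?
\end{ques}

\subsection{Problem formulation}
For $m\in\{0,1\}$ and $s,\nu>0$ we study
\begin{equation}\label{eq:spde}
\partial_t\theta+\dv(\theta\,\M\nabla\g*\theta)=\nu(m+\Dm^s)\theta\,\dot W,\qquad (t,x)\in\R_+\times\R^d,
\end{equation}
where $W$ is a standard real Brownian motion and the noise is of It\^o type. The case $m=1$ is that of \cite{RS}, and the case $m=0$ conserves mass. Here $\M$ is a real matrix, $\g$ is a real tempered distribution, and the Fourier transform of $\nabla\g$ is a function. After multiplying $\theta$ by a constant, we assume
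\begin{equation}\label{eq:g}
|\M|\le1,\qquad |\xi\hat\g(\xi)|\le|\xi|^{1-\ga},\qquad\ga<d+1 .
\end{equation}
We set
\[
\rho\coloneqq\begin{cases}1-\ga&\text{if $\M$ is antisymmetric,}\\ 2-\ga&\text{otherwise.}\end{cases}
\]
Thus $\rho=0$ for SQG and for the \emph{PKS case} $d\ge2$, $\M=\mathbb I$, $\hat\g=|\xi|^{-2}$.

As in \cite{BNSW,RS}, we interpret \eqref{eq:spde} pathwise. Writing time as a superscript, put
\[
a(\xi)\coloneqq m+|\xi|^s,\qquad E^{t,\tau}\coloneqq e^{\nu a(W^t-W^\tau)-\frac{\nu^2}2a^2(t-\tau)},\qquad B(f,h)\coloneqq\dv(f\,\M\nabla\g*h).
\]
The random PDE satisfied by $e^{-\nu W^t(m+\Dm^s)}\theta^t$ is equivalent to
\begin{equation}\label{eq:mild}
\hat\theta^t=E^{t,0}\hat\theta^0-\int_0^tE^{t,\tau}\hat B(\theta^\tau,\theta^\tau)\,d\tau ,
\end{equation}
understood on every bounded set of frequencies. Let $\hat W^{\sigma,\infty}$ be the space with norm $\|f\|_\sigma\coloneqq\|\jp\xi^\sigma\hat f\|_{L^\infty}$. It contains the Sobolev space $W^{n,1}$ for integers $n\geq\sigma$. A \emph{solution} on an interval $I$ is a real $\theta\in C(I;L^2)$ that satisfies \eqref{eq:mild} and has $\|\theta^t\|_{\sigma_*}$ locally bounded. The exponent $\sigma_*=\sigma_*(d,\ga,s)>d+2$ is fixed in \eqref{eq:sigma}.

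\subsection{Statement of main results}

\begin{thm}\label{thm:main}
Let $d\ge1$, assume \eqref{eq:g}, and let $s>0$ satisfy $2s\ge\rho$. If $m=0$, assume also that $2s<d+2-\ga$. There exist $p>0$, $\sigma\ge\sigma_*$ and identically distributed random variables $K_\nu\ge1$, $\nu>0$, with
\begin{equation}\label{eq:K}
\E K_\nu^p<\infty,\qquad K_\nu=o\big((\log\nu)^{1/p}\big)\quad\text{almost surely as }\nu\to\infty,
\end{equation}
such that the following holds for almost every path. For every $\nu>0$ and every real $\theta^0$ with
\begin{equation}\label{eq:small}
\|\theta^0\|_\sigma\le\nu^2/K_\nu,
\end{equation}
equation \eqref{eq:mild} has a unique global solution. In particular, for almost every path, every $\theta^0\in\hat W^{\sigma,\infty}$ has a global solution for all sufficiently large $\nu$.

If $m=1$, then $\|\theta^t\|_{\sigma_*}\le K_\nu e^{-\delta\nu^2t}\|\theta^0\|_\sigma$ for a deterministic $\delta>0$. If in addition $s\le1$, then $p$ may be any number in $(0,1)$, with $\sigma$ and $\delta$ depending on $p$. If $m=0$, then $\|\theta^t\|_{L^\infty}\le t^{-\frac d{2s}+o(1)}$ as $t\to\infty$.
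\end{thm}

The strongest conceivable form of Theorem \ref{thm:main} would give global existence almost surely at a fixed $\nu$. This is false, whatever the order of the noise.

\begin{thm}\label{thm:blow}
Consider the PKS case with any $s>0$. Let $\mathcal D$ be the set of nonzero, nonnegative, radial functions in $\hat W^{\sigma_*,\infty}$.
\begin{enumerate}[(i)]
\item Let $m=1$ and $\theta^0\in\mathcal D$. For every $\nu>0$ there is an event of positive probability on which no global solution exists. Its probability is at least $\nu^{-2-o(1)}$ as $\nu\to\infty$. Moreover, almost surely there is a sequence $\nu_n\to\infty$ such that, for each $q<1$ and all large $n$, the datum $\nu_n^2(\log\nu_n)^{-q}\theta^0$ has no global solution at $\nu=\nu_n$.
\item Let $m=0$. Suppose that $s>d/2$, or that $s=d/2$ and $d\in\{2,3\}$. Then for almost every path, there is no global solution for any $\nu>0$ and any $\theta^0\in\mathcal D$.
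\end{enumerate}
\end{thm}

\begin{remark}
Take the PKS case with $m=1$ and $s\le1$. For Schwartz data the two theorems match: the almost surely admissible size of the data is $\nu^2(\log\nu)^{-q}$ for every $q>1$ and for no $q<1$. The blow-up probability of a Schwartz datum in $\mathcal D$ is $\nu^{-2+o(1)}$. Smooth data do have local solutions, by Proposition \ref{prop:wp}(iii) and Section \ref{sec:glob}, so it is appropriate to speak of blow-up.
\end{remark}

\begin{remark}
For PKS with $m=0$, the hypothesis $2s<d+2-\ga$ reads $s<d/2$. In dimensions two and three it is therefore necessary and sufficient, which settles the second part of Question \ref{q} for this equation. The endpoint $d=2$, $s=1$ is worth noting. In Stratonovich form the equation has the viscosity $\frac{\nu^2}2\Delta$, which by itself keeps masses up to $4\pi\nu^2$ global. With the noise, there is no positive critical mass.
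\end{remark}

\begin{remark}
Several points are left open. We do not optimize $\sigma$, nor $p$ when $s>1$ or $m=0$. We do not prove that $2s\ge\rho$ is necessary. Theorem \ref{thm:blow} concerns only radial data and the Newtonian kernel, and part (ii) omits $s=d/2$ for $d\ge4$. It says nothing about Hamiltonian flows such as SQG at fixed $\nu$.
\end{remark}

\subsection{Comments on proof}
Take $\nu=1$. The method of \cite{BNSW,RS}, in the spirit of \cite{FT}, amounts to estimating $\theta^t$ with the Fourier weight $e^{(\al+\beta t-W^t)a}$. It uses a single line $\al+\beta t$ lying above the path. A mode with symbol $a$, however, is damped at rate $a^2/2$ and can afford lines of slope comparable to $a$. We therefore use all the supporting lines of the concave majorant of the future path, through the weight $e^{\Phi^t(a)}$, where essentially
\[
\partial_a\Phi^t(a)=\sup_{\tau\ge t}\{W^\tau-W^t-ca(\tau-t)\},\qquad c<1 .
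\]
This weight cancels the rough part of the propagator exactly. It is concave in $a$, which gives product and commutator estimates whose constants do not depend on the path when $s\le1$. For Brownian paths it grows only polynomially, as the Poisson description of the concave majorant \cite{Gro,PU} shows. The commutator estimate is what lets us pass below $s=\frac12$.

For $m=0$ we use the weighted estimate only on a unit time interval, and we iterate over dyadic intervals. The linear flow between intervals is bounded by completing a square, as in the linear theory of Brze\'zniak and Veraar \cite{BV}.

Theorem \ref{thm:blow} uses the test function method of Fujita \cite{Fuj}, which Biler and Zienkiewicz \cite{BZ} applied to deterministic radial PKS solutions. Random diffusion does not preserve the sign of $\theta$, and its adjoint flow does not preserve the sign of test functions. We use an identity valid for radial solutions of either sign, with band-limited test functions whose slowly decaying tails keep the required signs.

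\subsection{Organization of article}
Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:wp} proves a deterministic well-posedness result for a general class of weights. Section \ref{sec:glob} constructs the weights from the path and proves Theorem \ref{thm:main}. Section \ref{sec:blow} proves Theorem \ref{thm:blow}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. Functions of $x$ are real, and $B_L$ is the ball of radius $L$ about $0$. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Unless indicated otherwise, constants depend only on $d,\ga,s$ and on fixed exponents.

For $\la>0$ let $W_\la^t\coloneqq\la W^{t/\la^2}$, which is again a Brownian motion. From \eqref{eq:mild},
\begin{equation}\label{eq:scale}
\theta^t\text{ is a solution for }(\nu,W)\iff\la^{-2}\theta^{t/\la^2}\text{ is a solution for }(\nu/\la,W_\la).
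\end{equation}

\subsection{Classical facts}
We use the following.
\begin{enumerate}[(F1)]
\item\label{F1} The concave majorant of $W$ on $[0,\infty)$ is almost surely linear on a family of intervals whose union has full measure. The pairs $(\ell,h)$ of their lengths and increments form a Poisson process with intensity $\mathbf 1_{h>0}\,\ell^{-1}d\ell\,\P(W^\ell\in dh)$ \cite[Proposition 1 and Corollary 3]{PU}. Consequently $\sup_{\tau\geq0}(W^\tau-b\tau)=\sum(h-b\ell)_+$ for $b>0$.
\item\label{F2} Almost surely there are $t_n\downarrow0$ such that $W^{t_nu}/\sqrt{2t_n\log\log(1/t_n)}\to u$ uniformly in $u\in[0,1]$. This is part of Strassen's law at small times \cite{Gan}.
\item\label{F3} If a set $A$ of paths has positive Wiener measure, then almost surely $W_{2^{-n}}\in A$ for infinitely many $n\geq 0$. Indeed, $W\mapsto W_{1/2}$ preserves Wiener measure and is mixing, since $\E[W^tW^\tau_{2^{-n}}]\to0$.
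\item\label{F4} For $0<\al<2$, the function on $\R^n$ with Fourier transform $e^{-|\xi|^\al}$ is positive and comparable to $\jp x^{-n-\al}$ \cite{BG}.
\end{enumerate}

\section{Weighted well-posedness}\label{sec:wp}

In this section $W$ is any continuous path, $\nu=1$ and $2s\ge\rho$. Set
\[
s'\coloneqq\tfrac12\max(\rho,0)\le s,\qquad k\coloneqq1+48s2^s .
\]
Fix $r\ge2$ with $|\eta|^{1-\ga}\in L^{r/(r-1)}(B_1)$, and let $\sigma_0\coloneqq k+s+|1-\ga|+d+r+2$.

A positive, even, continuous function $w$ on $\R^d$ is \emph{$\La$-tempered} if $\La w\ge1$ and, whenever $\xi=\eta+\zeta$,
\begin{align}
w(\xi)&\le\La\min(\jp\eta,\jp\zeta)^k\,w(\eta)w(\zeta),\label{eq:W1}\\
|\xi|\,|w(\xi)-w(\zeta)|&\le\La\jp\zeta^s\jp\eta^k\,w(\eta)w(\zeta).\label{eq:W2}
\end{align}
In that case $\jp\xi^\sigma w$ is $C_\sigma\La$-tempered for $\sigma\ge0$, with $C_\sigma$ locally bounded. This follows from $\jp\xi\lesssim\jp\eta\jp\zeta$ and
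\[
|\xi|\,|\jp\xi^\sigma-\jp\zeta^\sigma|\lesssim_\sigma\jp\eta^{1+\sigma}\jp\zeta^\sigma .
\]
The last bound is the mean value theorem if $|\eta|\le|\zeta|/2$ and is trivial otherwise. With $\bar w\coloneqq\jp\xi^{\sigma_0}w$, define
\[
|f|_j\coloneqq\|\jp\xi^j\bar w\hat f\|_{L^2},\quad[f]\coloneqq\|w\hat f\|_{L^\infty},\quad\|f\|_w\coloneqq|f|_0+[f],\quad(f,\varphi)\coloneqq\operatorname{Re}\int\bar w^2\hat f\,\overline{\hat\varphi}.
\]

Let $I$ be an interval starting at $0$. A family $(w^t)_{t\in I}$, jointly continuous in $(t,\xi)$, is \emph{$(\La,\delta)$-admissible} if each $w^t$ is $\La e^{\delta t}$-tempered and
\begin{equation}\label{eq:adm}
w^tE^{t,\tau}\le e^{-4\delta\jp\xi^{2s}(t-\tau)}w^\tau\qquad(\tau\le t).
\end{equation}
Then $w_+^t\coloneqq\jp\xi^{s+1}w^t$ is $(C\La,\delta)$-admissible. Norms of a function at time $t$ are always taken with the weight at time $t$. A \emph{$w$-solution} is a $\theta\in C(I;L^2)$ satisfying \eqref{eq:mild} with $\|\theta^t\|_{w_+}$ locally bounded.

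\begin{prop}\label{prop:wp}
There is $c_0=c_0(d,\ga,s)>0$ such that the following holds for every $(\La,\delta)$-admissible family.
\begin{enumerate}[(i)]
\item If $\La\|\theta^0\|_{w_+}\le c_0\delta$, there is a $w$-solution on $I$ with $\|\theta^t\|_{w_+}\le2e^{-2\delta t}\|\theta^0\|_{w_+}$.
\item Two $w$-solutions with the same datum coincide if $2s>\rho$, or if one of them satisfies $\La e^{\delta t}\|\theta^t\|_w\le2c_0\delta$ on $I$.
\item If $2s>\rho$, every datum with $\|\theta^0\|_{w_+}<\infty$ has a $w$-solution for a short time.
\end{enumerate}
\end{prop}

\subsection{Estimates for the nonlinearity}

\begin{lemma}\label{lem:B}
If $w$ is $\La$-tempered and the right-hand sides below are finite, then
\begin{align}
|(B(f,h),\varphi)|&\lesssim\La\|h\|_w|f|_1|\varphi|_0+\La|f|_0|h|_{s'}|\varphi|_{s'},\label{eq:B1}\\
|(B(f,h),f)|&\lesssim\La\|h\|_w|f|_s|f|_0+\La|f|_0|h|_{s'}|f|_{s'}\qquad\text{if }|f|_1<\infty,\label{eq:B2}\\
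[B(f,h)]&\lesssim\La\|f\|_w\|h\|_w.\label{eq:B3}
\end{align}
The integral on the left of \eqref{eq:B1} converges absolutely, with the same bound.
\end{lemma}

\begin{proof}
With $\zeta=\xi-\eta$ we have
\[
\hat B(f,h)(\xi)=-(2\pi)^{-d}\int\bb\,\hat h(\eta)\hat f(\zeta)\,d\eta,\qquad\bb\coloneqq(\xi\cdot\M\eta)\hat\g(\eta).
\]
Thus $|\bb|\le|\xi||\eta|^{1-\ga}$, and also $|\bb|\le|\zeta||\eta|^{1-\ga}$ if $\M$ is antisymmetric. Since $|\eta|^{1-\ga}$ is locally integrable, Cauchy--Schwarz gives
\begin{equation}\label{eq:L1}
\|\jp\eta^{k+1}|\eta|^{1-\ga}w\hat h\|_{L^1}\lesssim\|h\|_w,\qquad\|\jp\zeta^{k+1+s}w\hat f\|_{L^1}\lesssim|f|_0 .
\end{equation}
Let region I be $\{|\eta|\le\max(|\zeta|,1)\}$, and let region II be its complement.

In region I we have $\jp\xi\lesssim\jp\zeta$ and $|\xi||\jp\xi^{\sigma_0}-\jp\zeta^{\sigma_0}|\lesssim|\eta|\jp\zeta^{\sigma_0}$. By \eqref{eq:W1} and \eqref{eq:W2},
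\begin{align}
\bar w(\xi)|\bb|&\lesssim\La\,\jp\zeta\bar w(\zeta)\cdot\jp\eta^k|\eta|^{1-\ga}w(\eta),\label{eq:I1}\\
|\bar w(\xi)-\bar w(\zeta)||\bb|&\lesssim\La\,\jp\zeta^s\bar w(\zeta)\cdot\jp\eta^k|\eta|^{1-\ga}w(\eta).\label{eq:I2}
\end{align}
In region II we have $\jp\xi\lesssim\jp\eta$ and $|\bb|\lesssim\jp\zeta\jp\eta^{2s'}\lesssim\jp\zeta^{1+s'}\jp\eta^{s'}\jp\xi^{s'}$. Hence
\begin{equation}\label{eq:II}
(\bar w(\xi)+\bar w(\zeta))|\bb|\lesssim\La\,\jp\xi^{s'}\cdot\jp\eta^{s'}\bar w(\eta)\cdot\jp\zeta^{k+1+s}w(\zeta).
\end{equation}
Young's convolution inequality with \eqref{eq:L1}, \eqref{eq:I1} and \eqref{eq:II} proves \eqref{eq:B1}.

For \eqref{eq:B2}, write one of the two factors $\bar w(\xi)$ as $\bar w(\zeta)+(\bar w(\xi)-\bar w(\zeta))$. The difference is handled by \eqref{eq:I2} and \eqref{eq:II}. With $u=\M\nabla\g*h$ and $\tilde f$ the real function with Fourier transform $\bar w\hat f$, the other term is a constant multiple of
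\[
\int\tilde f\,\dv(u\tilde f)\,dx=\frac12\int\tilde f^2\,\dv u\,dx .
\]
It is bounded as claimed, since $\|\dv u\|_{L^\infty}\lesssim\||\eta|^{2-\ga}\hat h\|_{L^1}\lesssim\La\|h\|_w$.

For \eqref{eq:B3}, use $w(\xi)|\bb|\lesssim\La\jp\zeta w(\zeta)\jp\eta^{k+1}|\eta|^{1-\ga}w(\eta)$. On $|\eta|\ge1$ apply Cauchy--Schwarz. On $|\eta|\le1$, H\"older's inequality gives the bound
\[
C\La[h]\,\|\jp\zeta w\hat f\|_{L^r}\le C\La[h]\,[f]^{1-2/r}|f|_0^{2/r},
\]
because $\sigma_0\ge r/2$.
\end{proof}

\subsection{Energy argument}

\begin{lemma}\label{lem:en}
Let $(w^t)$ be admissible and $\hat f^t=E^{t,0}\hat f^0-\int_0^tE^{t,\tau}\hat G^\tau d\tau$. Suppose that $\|f^t\|_w$, $[G^t]$ and $\int\bar w^2|\hat f^t||\hat G^t|\,d\xi$ are locally bounded. Then, for $t_1\le t$,
\begin{align*}
\tfrac12|f^t|_0^2+4\delta\int_{t_1}^t|f^\tau|_s^2\,d\tau&\le\tfrac12|f^{t_1}|_0^2+\int_{t_1}^t|(G^\tau,f^\tau)|\,d\tau,\\
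[f^t]&\le e^{-4\delta t}[f^0]+\int_0^te^{-4\delta(t-\tau)}[G^\tau]\,d\tau .
\end{align*}
\end{lemma}

\begin{proof}
The second bound is immediate from \eqref{eq:adm}. For almost every $\xi$, the function $\hat f^t/E^{t,0}$ is absolutely continuous in $t$, with derivative $-\hat G^t/E^{t,0}$. By \eqref{eq:adm}, $e^{4\delta\jp\xi^{2s}t}w^tE^{t,0}$ is continuous and nonincreasing. The product rule for functions of bounded variation gives
\[
\tfrac12\,d|w\hat f|^2\le-4\delta\jp\xi^{2s}|w\hat f|^2\,dt-w^2\operatorname{Re}\big(\hat G\,\overline{\hat f}\big)\,dt .
\]
Multiply by $\jp\xi^{2\sigma_0}$ and integrate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
Choose $C_1$ so that Lemma \ref{lem:B} holds, for both $w^t$ and $w_+^t$, with the constant $\frac12C_1\La e^{\delta t}$ in front of each term. Set $c_0=1/(4C_1)$.

\emph{Uniform bounds.} Let $P_N$ be the sharp Fourier cutoff to $B_N$. Replace $\theta^0$ and $B$ in \eqref{eq:mild} by $P_N\theta^0$ and $P_NB$. On functions with bounded Fourier transform supported in $B_N$, the map $P_NB$ is bounded and bilinear. Picard iteration therefore gives a solution $\theta_N$, which continues as long as it stays bounded.

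In this step all norms use $w_+$. As long as $C_1\La e^{\delta t}\|\theta_N^t\|_{w_+}\le\delta$, Lemma \ref{lem:en} with \eqref{eq:B2} and \eqref{eq:B3} gives
\[
|\theta_N^t|_0\le e^{-3\delta t}|\theta^0|_0,\qquad[\theta_N^t]\le e^{-4\delta t}[\theta^0]+\delta\int_0^te^{-4\delta(t-\tau)}\|\theta_N^\tau\|_{w_+}d\tau .
\]
So $z\coloneqq\sup_{\tau\le t}e^{2\delta\tau}\|\theta_N^\tau\|_{w_+}$ satisfies $z\le\|\theta^0\|_{w_+}+z/2$. Under the hypothesis of (i), this implies $C_1\La e^{\delta t}\|\theta^t_N\|_{w_+}\le\delta/2$. By continuity, $\theta_N$ exists on $I$ and obeys the bound in (i).

\emph{Differences.} From now on the norms use $w$. Let $\theta_1,\theta_2$ be bounded in $\|\cdot\|_{w_+}$ on $[0,T]$, and put $\phi=\theta_1-\theta_2$. Then
\[
G\coloneqq B(\theta_1,\theta_1)-B(\theta_2,\theta_2)=B(\phi,\theta_1)+B(\theta_2,\phi).
\]
Apply \eqref{eq:B2} to the first term and \eqref{eq:B1} to the second. With $C_T$ depending on $\La,\delta,T$ and the bounds for $\theta_1,\theta_2$, we get
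\[
|(G,\phi)|\le C_T\|\phi\|_w|\phi|_s+C_1\La e^{\delta t}|\theta_2|_0|\phi|_{s'}^2,\qquad[G]\le C_T\|\phi\|_w .
\]
If $\theta_2$ is small as in (ii), the term with $|\phi|^2_{s'}$ is at most $\delta|\phi|_s^2$. If instead $2s>\rho$, then $s'<s$, and by interpolation it is at most $\delta|\phi|_s^2+C_T|\phi|_0^2$. In both cases Lemma \ref{lem:en} yields
\begin{equation}\label{eq:gron}
\|\phi^t\|_w^2\le C_T\Big(\|\phi^0\|_w^2+\int_0^t\|\phi^\tau\|_w^2\,d\tau\Big).
\end{equation}
Gr\"onwall's lemma proves (ii).

\emph{Convergence.} Take $\theta_1=\theta_{N'}$ and $\theta_2=\theta_N$ with $N'>N$. The forcing for $\phi$ is now $P_{N'}G+G'$, where $G'=(P_{N'}-P_N)B(\theta_N,\theta_N)$. By \eqref{eq:B3} for $w_+$ we have $[G']\le C_T/N$. By \eqref{eq:B1},
\[
|(G',\phi)|=|(B(\theta_N,\theta_N),(1-P_N)\phi)|\le C_T|(1-P_N)\phi|_s\le C_T/N .
\]
Also $\|\phi^0\|_w\le C_T/N$. Hence \eqref{eq:gron} holds with an extra term $C_T/N$, and $(\theta_N)$ is Cauchy in $\|\cdot\|_w$, locally uniformly in time. The limit solves \eqref{eq:mild} by \eqref{eq:B3}, and inherits the bound in (i) by Fatou's lemma.

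For (iii), use $w_+$. Since $s'<s$, interpolation in \eqref{eq:B2} gives $|(B(f,f),f)|\le\delta|f|_s^2+\Theta(\|f\|_{w_+})$ on bounded time intervals, for some increasing function $\Theta$. Lemma \ref{lem:en} and \eqref{eq:B3} then bound $\theta_N$ on a short interval independent of $N$. The convergence argument is unchanged.
\end{proof}

\section{Global existence}\label{sec:glob}

\subsection{The weight attached to a path}
Let $\nu=1$ and $\frac12\le c<1$. Put $\bar b=\frac12$ for $0\le b<1$ and $\bar b=b$ for $b\ge1$, so that $\int_0^a\bar b\,db=\frac12\max(a,a^2)$. For a continuous path with $W^t/t\to0$, define
\[
D^t(b)\coloneqq\sup_{\tau\ge t}\{W^\tau-W^t-cb(\tau-t)\},\qquad\Phi^t(a)\coloneqq\int_0^aD^t(\bar b)\,db,\qquad v^t(\xi)\coloneqq e^{\Phi^t(a(\xi))}.
\]
Since $D^t$ is nonnegative and nonincreasing, $\Phi^t$ is nondecreasing and concave, with $\Phi^t(0)=0$. The function
\[
D^t(b)+W^t-cbt=\sup_{\tau\ge t}(W^\tau-cb\tau)
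\]
is continuous and nonincreasing in $t$. Hence $v$ is jointly continuous, and
\begin{equation}\label{eq:mono}
t\mapsto\Phi^t(a)+aW^t-\tfrac c2\max(a,a^2)\,t\quad\text{is nonincreasing}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:vE}
v^tE^{t,\tau}\le e^{-\frac12(a^2-c\max(a,a^2))(t-\tau)}v^\tau\qquad(\tau\le t).
\end{equation}
If $W^t\le\al+\beta t$ for all $t$ and $c\ge2\beta$, then $\Phi^0(a)\le\al a$. This is the Gevrey weight of \cite{RS}. For Brownian paths we shall see that much more is true: for some $H\ge1$,
\begin{equation}\label{eq:poly}
e^{\Phi^t(a)}\le H\big((1+t)(1+a)\big)^{48}\qquad(t,a\ge0).
\end{equation}

\begin{lemma}\label{lem:temp}
If $s\le1$, then $v^t$ is $3$-tempered. If $s>1$ and \eqref{eq:poly} holds, then $v^t$ is $\La_t$-tempered with $\La_t=C(H(1+t)^{48})^{2^s}$.
\end{lemma}

\begin{proof}
We drop $t$ and write $\Phi_\xi=\Phi(a(\xi))$, $x=|\zeta|$ and $y=|\eta|$. Note that $v\ge1$. The case $y=0$ is trivial.

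Let $s\le1$. Then $a(\xi)\le a(\eta)+a(\zeta)$ and $\Phi$ is subadditive, so $v(\xi)\le v(\eta)v(\zeta)$. This gives \eqref{eq:W1}. It also gives \eqref{eq:W2} when $x\le2y$, since then $|\xi|\le3y$. If $x>2y$, then $\min(|\xi|,x)\ge x/2>y$, and
\[
\la\coloneqq\frac{|a(\xi)-a(\zeta)|}{a(\eta)}\le(x/2)^{s-1}y^{1-s}\le1 .
\]
To the right of $a(\eta)$, the slope of the concave function $\Phi$ is at most $\Phi_\eta/a(\eta)$. Thus $|\Phi_\xi-\Phi_\zeta|\le\la\Phi_\eta$. By convexity of the exponential,
\[
|v(\xi)-v(\zeta)|\le(e^{\la\Phi_\eta}-1)v(\zeta)\le\la\,v(\eta)v(\zeta).
\]
Since $|\xi|\la\le3x^sy^{1-s}$, we obtain \eqref{eq:W2}.

Let $s>1$, and suppose first that $y\le x$. Then $a(\xi)\le(1+2^sy/x)a(\zeta)$, so by concavity $\Phi_\xi-\Phi_\zeta\le2^s(y/x)\Phi_\zeta$. Use \eqref{eq:poly}, the bound $1+a(\zeta)\le2(1+x)^s$, and $(y/x)\log(1+x)\le\log(1+y)$. This gives
\[
v(\xi)\lesssim(H(1+t)^{48})^{2^s}\jp\eta^{k-1}v(\zeta).
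\]
By symmetry, \eqref{eq:W1} holds for all $\eta,\zeta$, even with $k-1$ in place of $k$. Then \eqref{eq:W2} follows from $|\xi|\lesssim\jp\eta\jp\zeta^s$.
\end{proof}

\subsection{Moments of the weight}
Let $\Phi_\nu$ denote the function $\Phi$ built from the path $W_\nu$.

\begin{lemma}\label{lem:mom}
Let $W$ be a Brownian motion.
\begin{enumerate}[(i)]
\item For every $p\in(0,1)$ there are $c\in[\frac12,1)$ and $\kappa>0$ such that
\[
Q\coloneqq\sup_{1\le\nu\le2}\ \sup_{a\ge1}a^{-\kappa}e^{\Phi_\nu^0(a)}\quad\text{satisfies}\quad\E Q^p<\infty .
\]
\item Let $H=H(W)$ be the least constant such that \eqref{eq:poly} holds for all $\Phi_\nu$ with $1\le\nu\le2$ and $c=\frac12$. Then $\E H^{1/16}<\infty$. The same $H$ works for every $c\in[\frac12,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for $a\ge1$ and $0<p<c$,
\begin{equation}\label{eq:expmom}
\E e^{p\Phi^0(a)}\le(4ea)^{\vartheta},\qquad\vartheta\coloneqq(1-p/c)^{-1/2}-1 .
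\end{equation}
By \ref{F1}, $\Phi^0(a)=\sum\varphi(\ell,h)$ with $\varphi(\ell,h)=\int_0^a(h-c\bar b\ell)_+db$. We have $\varphi=0$ if $h\le c\ell/2$. Otherwise $\varphi=a'h-ca'^2\ell/2$ for some $a'\in[1,a]$, so $\varphi\le\min(ah,h^2/(2c\ell))$. Write $\ell=u^2$ and $h=uZ$ with $Z>0$. By convexity,
\[
e^{p\varphi}-1\le\big(e^{pZ^2/(2c)}-1\big)\min\Big(1,\frac{2cau}Z\Big)\mathbf 1_{u<2Z/c}.
\]
The integral of the last two factors against $d\ell/\ell=2\,du/u$ equals $2+2\log(4a)$. For a standard Gaussian $Z$ we have $\E[(e^{pZ^2/(2c)}-1)\mathbf 1_{Z>0}]=\vartheta/2$. The exponential formula for Poisson processes now gives \eqref{eq:expmom}.

Next, the function $D$ built from $W_\nu$ equals $\nu D^{t/\nu^2}(\nu b)$. Hence
\begin{equation}\label{eq:window}
\Phi_\nu^t\le\nu\,\Phi^{t/\nu^2}\qquad(\nu\ge1).
\end{equation}

(i) Choose $\la>1$ and $c$ with $\la p<c$. By \eqref{eq:window}, and \eqref{eq:expmom} with exponent $\la p$,
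\[
\E\sup_{1\le\nu\le\la}e^{p\Phi_\nu^0(a)}\lesssim a^\vartheta .
\]
By Brownian scaling the same holds on each window $[\la^j,\la^{j+1}]$, and finitely many of these cover $[1,2]$. Take $\kappa>\vartheta/p$ and sum over $a=2^i$, using monotonicity in $a$.

(ii) Let $c=\frac12$, $a=2^i\ge1$ and $J=[t_0,t_0+a^{-2}]$. By \eqref{eq:mono},
\[
\sup_{t\in J}\Phi^t(a)\le\Phi^{t_0}(a)+a\sup_{t\in J}|W^t-W^{t_0}|+1 .
\]
The variable $\Phi^{t_0}(a)$ has the law of $\Phi^0(a)$. So \eqref{eq:expmom} with $p=\frac14$ and Cauchy--Schwarz give $\E\sup_Je^{\Phi^t(a)/8}\lesssim a^{1/2}$. Let $H_1=\sup_{t,a\geq0}((1+t)(1+a))^{-24}e^{\Phi^t(a)}$. Summing over $a=2^i$ and $t_0\in a^{-2}\mathbb N_0$, we get
\[
\E H_1^{1/8}\lesssim\sum_a\sum_{t_0}a^{-5/2}(1+t_0)^{-3}\lesssim\sum_aa^{-1/2}<\infty .
\]
By \eqref{eq:window}, $H\le H_1^2$. Finally, $\Phi$ decreases as $c$ increases.
\end{proof}

We now fix
\begin{equation}\label{eq:sigma}
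\sigma_1\coloneqq\sigma_0+s+1+d,\qquad\sigma_*\coloneqq\sigma_1+48s .
\end{equation}
For any weight, $\|f\|_{w_+}\lesssim\|\jp\xi^{\sigma_1}w\hat f\|_{L^\infty}$. Therefore, if \eqref{eq:poly} holds, every solution has $\|\theta^t\|_{v_+}$ locally bounded.

\subsection{Proof of Theorem \ref{thm:main}}
It suffices to find a random variable $K=K(W)\ge1$ with $\E K^p<\infty$ such that the conclusions hold, with $K$ in place of $K_\nu$, for all $\nu\in[1,2]$ and all data with $K\|\theta^0\|_\sigma\le1$. Indeed, set
\[
K_\nu\coloneqq4K(W_{2^n})\qquad\text{for }2^n\le\nu<2^{n+1},\ n\in\mathbb Z,
\]
and apply \eqref{eq:scale} with $\la=2^n$. Only countably many null sets are discarded. Since $\sum_{n\geq1}\P(K^p>\ep n)<\infty$ for every $\ep>0$, the Borel--Cantelli lemma gives \eqref{eq:K}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $m=1$]
By \eqref{eq:scale} we may pass to unit noise intensity and the path $W_\nu$, $1\le\nu\le2$. If $s\le1$, fix any $p<1$ and take $c,\kappa,Q$ from Lemma \ref{lem:mom}(i). If $s>1$, take those given there for the exponent $\frac12$.

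Since $a\ge1$ and $a\sim\jp\xi^s$, the bound \eqref{eq:vE} gives \eqref{eq:adm} for some $\delta=\delta(c,s)>0$. By Lemma \ref{lem:temp}, both $v^t$ and $w^t\coloneqq\jp\xi^{\sigma_*}v^t$ are $(\La,\delta)$-admissible on $[0,\infty)$. Here $\La=C$ if $s\le1$, and $\La=CH^{2^s}$ if $s>1$. With $\sigma\coloneqq\sigma_*+\sigma_1+s\kappa$ we have $\|\theta^0\|_{w_+}\lesssim Q\|\theta^0\|_\sigma$.

Let $K=C'\La Q$ with $C'$ large. Proposition \ref{prop:wp}(i) gives a global solution with
\[
\|\theta^t\|_{\sigma_*}\le\|\theta^t\|_{w_+}\lesssim Qe^{-2\delta t}\|\theta^0\|_\sigma .
\]
Since $v\le w_+$, this solution meets the smallness condition of Proposition \ref{prop:wp}(ii) for the family $v$. Every solution is a $v$-solution, so uniqueness follows. If $s\le1$, then $\E K^p<\infty$ by the choice of $Q$. If $s>1$, this holds for small $p$ by Cauchy--Schwarz.
\end{proof}

For $m=0$ there is no spectral gap, and we begin with a single time step. The point is that the quadratic error is estimated without loss of regularity.

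\begin{lemma}\label{lem:step}
Let $m=0$, $\nu=1$, $\sigma=2\sigma_*$ and $j=2^s+2$. There is $C$ such that, if $CH^j\|\theta^0\|_\sigma\le1$, then there is a unique solution on $[0,1]$, and
\[
\sup_{t\le1}\|\theta^t\|_{\sigma_*}\le CH\|\theta^0\|_\sigma,\qquad\big\|\jp\xi^\sigma(\hat\theta^1-E^{1,0}\hat\theta^0)\big\|_{L^\infty}\le CH^j\|\theta^0\|_\sigma^2 .
\]
\end{lemma}

\begin{proof}
Take $c=\frac12$. Choose $\delta>0$ and $C_0$ so that, for all $\xi$,
\[
\tfrac12a^2-\tfrac14\max(a,a^2)+C_0-\sigma\log\jp\xi\ge4\delta\jp\xi^{2s}.
\]
By \eqref{eq:vE} and Lemma \ref{lem:temp}, the families $e^{-C_0t}v^t$ and
\[
w^t\coloneqq e^{-C_0t}\jp\xi^{\sigma_*+\sigma t}v^t
\]
are $(CH^{2^s},\delta)$-admissible on $[0,1]$. By \eqref{eq:poly} and \eqref{eq:sigma}, $\|\theta^0\|_{w_+}\lesssim H\|\theta^0\|_\sigma$. Proposition \ref{prop:wp}(i) for $w$ gives existence and the first bound. Part (ii) for $e^{-C_0t}v^t$ gives uniqueness. Since $w^1\gtrsim\jp\xi^\sigma$, it follows from \eqref{eq:adm} and \eqref{eq:B3} that the second quantity is at most
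\[
C\int_0^1[B(\theta^\tau,\theta^\tau)]\,d\tau\lesssim H^{2^s}\big(H\|\theta^0\|_\sigma\big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $m=0$]
Let $1\le\nu\le2$, and keep $\sigma,j$ from Lemma \ref{lem:step}. Put
\[
t_n=2^n-1,\qquad L_n=(\nu2^{n/2})^{1/s},\qquad\ep_n=2^nL_n^{-(d+2-\ga)} .
\]
Then $\ep_n\le2^{-\beta n}$, where $\beta\coloneqq\frac{d+2-\ga}{2s}-1$ is positive by hypothesis.

On $[t_n,t_{n+1}]$, consider the function of $\tau\in[0,1]$ whose Fourier transform is $\ep_n\hat\theta^{t_n+2^n\tau}(\xi/L_n)$. It solves \eqref{eq:mild} with unit noise intensity, with the kernel $L_n^{-\ga}\hat\g(\xi/L_n)$, and with the path
\[
W_{(n)}^\tau\coloneqq2^{-n/2}(W^{t_n+2^n\tau}-W^{t_n}).
\]
The new kernel still satisfies \eqref{eq:g}, and $W_{(n)}$ is a Brownian motion that does not depend on $\nu$. Let
\[
H_n=H(W_{(n)}),\qquad x_n=\|\jp{L_n\xi}^\sigma\hat\theta^{t_n}\|_{L^\infty},
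\]
so that $x_0\lesssim\|\theta^0\|_\sigma$. By Lemma \ref{lem:step}, if
\begin{equation}\label{eq:ext}
CH_n^j\ep_nx_n\le1,
\end{equation}
then the solution extends uniquely to $[t_n,t_{n+1}]$. In that case the error $e_n\coloneqq\hat\theta^{t_{n+1}}-E^{t_{n+1},t_n}\hat\theta^{t_n}$ obeys
\begin{equation}\label{eq:err}
\|\jp{L_n\xi}^\sigma e_n\|_{L^\infty}\le CH_n^j\ep_nx_n^2 .
\end{equation}

For $0\le i<n$ let $Z_{n,i}=(W^{t_n}-W^{t_i})/\sqrt{t_n-t_i}$, a standard Gaussian. Since $t_n-t_i\ge2^{n-1}$ and $yZ-y^2/2\le Z^2-y^2/4$,
\begin{equation}\label{eq:lin}
E^{t_n,t_i}(\xi)\le e^{Z_{n,i}^2-\frac18|L_n\xi|^{2s}}\lesssim e^{Z_{n,i}^2}\jp{L_n\xi}^{-\sigma}.
\end{equation}
Define
\[
\bar H\coloneqq\sup_{n\ge0}\,(n+1)^{-48}\max\Big(H_n,\max_{i<n}e^{Z_{n,i}^2}\Big),\qquad G_n\coloneqq\bar H(n+1)^{48}.
\]
By Lemma \ref{lem:mom}(ii), $\E\bar H^{1/16}\lesssim\sum_n(n+1)^{-2}<\infty$.

Suppose the solution exists up to time $t_n$, with \eqref{eq:ext} at all earlier steps. Then
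\[
\hat\theta^{t_n}=E^{t_n,0}\hat\theta^0+\sum_{i<n}E^{t_n,t_{i+1}}e_i .
\]
Apply \eqref{eq:err} and \eqref{eq:lin}. For the term $i=n-1$, which has no propagator, use $L_n\sim L_{n-1}$ instead of \eqref{eq:lin}. We obtain
\[
x_n\le C_2G_n\Big(x_0+\sum_{i<n}G_i^j2^{-\beta i}x_i^2\Big).
\]
We have $\sum_iG_i^{j+2}2^{-\beta i}\lesssim\bar H^{j+2}$. Let $K=C'\bar H^{j+2}$ with $C'$ large, and suppose $K\|\theta^0\|_\sigma\le1$. By induction, $x_n\le2C_2G_nx_0$ and \eqref{eq:ext} hold for every $n$. The solution is therefore global and unique, and we may take $p=1/(16(j+2))$.

Finally, the first bound of Lemma \ref{lem:step} gives $\|\hat\theta^t\|_{L^1}\lesssim L_n^{-d}G_n^2x_0$ on $[t_n,t_{n+1}]$. This is the stated decay.
\end{proof}

\section{Blow-up}\label{sec:blow}

We are now in the PKS case. We discard the null set on which $H(W_{2^n})=\infty$ for some $n\in\mathbb Z$. Then \eqref{eq:poly} holds for every $W_\nu$, with some finite constant. Theorem \ref{thm:blow} rests on the following pathwise criterion.

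\begin{prop}\label{prop:crit}
There are $\ep\in(0,1)$ and $C_*$, depending only on $d$ and $s$, with the following property. Let $\nu=1$, let $W$ satisfy \eqref{eq:poly}, and let $\theta^0\in\mathcal D$. Let $L,T>0$, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $T\le\ep L^{2s}$, and $|W^t-mt|\le\ep L^s$ for $t\le T$;
\item $m=0$, $s<2$, and $W^t\ge-\frac12L^s+t/(\ep L^s)$ for $t\le T$.
\end{enumerate}
If a solution exists on $[0,T]$, then
\begin{equation}\label{eq:crit}
L^{-d}\int_{B_L}\theta^0dx\cdot\int_0^Te^{m(W^t-t/2)}dt\le C_* .
\end{equation}
\end{prop}

\subsection{Test functions}
Let $\al=s$ if $s<2$, and $\al=1$ otherwise. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a radial function $\psi$ and $r=|x|$, put
\[
\Lc\psi\coloneqq\psi''-\frac{d-1}r\psi' .
\]

\begin{lemma}\label{lem:test}
There are $N\geq1$ and $\ep_0>0$ such that the following holds. Suppose that
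\[
\hat\psi(\xi)=\chi(|\xi|/R)\,e^{-|\xi|^\al+y_1|\xi|^s+y_2|\xi|^{2s}},\qquad R\ge N,\qquad|y_1|R^{s-\al}+|y_2|R^{2s-\al}\le\ep_0 .
\]
Then $\psi\sim\jp x^{-d-\al}$, $|\psi'|\lesssim\jp x^{-d-1-\al}$, $\Lc\psi>0$ for $x\ne0$, and $\int(\psi')^2/\Lc\psi\,dx\lesssim1$.
\end{lemma}

\begin{proof}
Write $z=|\xi|$. Let $\psi_n$ be the radial function on $\R^n$ whose Fourier transform has the same profile in $z$. We claim that
\begin{equation}\label{eq:psin}
\psi_n\sim\jp x^{-n-\al}\qquad\text{for }n=d,\ d+2,\ d+4 .
\end{equation}
Let $\varphi=y_1z^s+y_2z^{2s}$. As $\al\le s$, we have $|\varphi^{(j)}|\lesssim_j\ep_0z^{\al-j}$ for $z\le2R$. The profile differs from $e^{-z^\al}$ by
\[
\omega(z)=\chi(z/R)e^{-z^\al}(e^\varphi-1)+(\chi(z/R)-1)e^{-z^\al}.
\]
Given $\ep'>0$, we can take $\ep_0$ small and $N$ large so that
\[
|\omega^{(j)}(z)|\le\ep'z^{\al-j}e^{-z^\al/4}\qquad\text{for }0\le j\le d+6 .
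\]
Split $\omega$ smoothly into pieces supported where $z\sim2^i$, $i\in\mathbb Z$. Integrating by parts up to $n+2$ times, the inverse Fourier transform of such a piece on $\R^n$ is bounded by
\[
C\ep'2^{i(n+\al)}e^{-2^{i\al}/C}\min\big(1,(2^i|x|)^{-n-2}\big).
\]
Since $\al<2$, these bounds sum to $C\ep'\jp x^{-n-\al}$. For small $\ep'$, \eqref{eq:psin} follows from \ref{F4}.

Radial Fourier transforms satisfy $\psi_n'=-2\pi r\psi_{n+2}$. Therefore
\[
\psi'=-2\pi r\psi_{d+2},\qquad\Lc\psi=4\pi^2r^2\psi_{d+4}+2\pi(d-2)\psi_{d+2}.
\]
As $d\ge2$, we conclude that $\Lc\psi>0$ and $(\psi')^2/\Lc\psi\le\psi_{d+2}^2/\psi_{d+4}\lesssim\jp x^{-d-\al}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
For a suitable $C_0$, the family $e^{-C_0t}v^t$ is admissible on $[0,T]$. Since $2s>\rho=0$, solutions are unique by Proposition \ref{prop:wp}(ii). The equation is invariant under rotations, so $\theta$ is radial. The velocity $u=\nabla(-\Delta)^{-1}\theta$ is bounded and $C^1$. It has the form $u=U(r)x/r$, with $\theta=-r^{1-d}(r^{d-1}U)'$.

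Let $R_0=2^{1/s}N$ and $\mathcal E^t=e^{m(W^t-t/2)}$. Define
\[
\hat\psi^t(\xi)\coloneqq\frac{\chi(L|\xi|/R_0)e^{-(L|\xi|)^\al}}{E^{t,0}(\xi)}=\frac{\chi(L|\xi|/R_0)}{\mathcal E^t}\,e^{-(L|\xi|)^\al-(W^t-mt)|\xi|^s+\frac t2|\xi|^{2s}} .
\]
We claim that, for small $\ep$, $\mathcal E^t\psi^t=\ell^{-d}\psi(\cdot/\ell)$ for some $\ell>0$ and some $\psi$ as in Lemma \ref{lem:test}.
\begin{itemize}
\item In case (a), take $\ell=L$, $R=R_0$, $y_1=-(W^t-mt)L^{-s}$ and $y_2=\frac t2L^{-2s}$.
\item In case (b), we have $\al=s$. Take $\ell^s=L^s+W^t$, $R=R_0\ell/L$, $y_1=0$ and $y_2=\frac t2\ell^{-2s}$. Since $\ell^s\ge\frac12L^s+t/(\ep L^s)$, we get $R\ge N$ and $y_2R^s\le\ep R_0^s/2$.
\end{itemize}
The integral $\int(\psi')^2/\Lc\psi\,dx$ is invariant under such dilations and is homogeneous of degree one in $\psi$. Hence
\begin{equation}\label{eq:Ipsi}
\int\frac{(\partial_r\psi^t)^2}{\Lc\psi^t}\,dx\lesssim\frac1{\mathcal E^t}\qquad(t\le T).
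\end{equation}

Let $J(t)=\int\theta^t\psi^tdx$. Lemma \ref{lem:test} gives $J(0)\gtrsim L^{-d}\int_{B_L}\theta^0dx$ and $J(0)>0$. Multiply \eqref{eq:mild} by $\hat\psi^t$ and integrate in $\xi$. The propagators cancel, so $J$ is absolutely continuous with $\dot J=\int\theta\,u\cdot\nabla\psi^tdx$. Integrating by parts in $r$,
\[
J=\int U\,\partial_r\psi^t\,dx,\qquad
\dot J=-\frac{|\mathbb S^{d-1}|}2\int_0^\infty\big((r^{d-1}U)^2\big)'\,r^{1-d}\partial_r\psi^t\,dr=\frac12\int U^2\Lc\psi^t\,dx .
\]
The boundary terms vanish by the decay in Lemma \ref{lem:test}. No sign condition on $\theta^t$ has been used. By Cauchy--Schwarz and \eqref{eq:Ipsi}, $\dot J\gtrsim\mathcal E^tJ^2$. Thus $1/J(0)\gtrsim\int_0^T\mathcal E^tdt$, which is \eqref{eq:crit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}}
By \eqref{eq:scale}, we apply Proposition \ref{prop:crit} to the path $W_\nu$, with the datum divided by $\nu^2$.

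\begin{proof}[Proof of (i)]
Let $A_T=\{\sup_{t\le T}|W_\nu^t-t|\le\sqrt T\}$. By the Cameron--Martin formula and Brownian scaling,
\[
\P(A_T)=e^{-T/2}\,\E\Big[e^{-W^T}\mathbf 1_{\sup_{t\le T}|W^t|\le\sqrt T}\Big]\gtrsim e^{-T/2-\sqrt T}.
\]
On $A_T$, condition (a) holds with $L^s=\sqrt T/\ep$. For large $T$, the left side of \eqref{eq:crit} is then at least
\[
c(\theta^0)\,\nu^{-2}T^{-d/(2s)}e^{T/2-\sqrt T}.
\]
So there is no global solution on $A_T$ once $T\ge T_0(\theta^0)$ and $e^{T/2-2\sqrt T}\ge\nu^2$. Such a $T$ exists for every $\nu$. As $\nu\to\infty$ we can take $T=(4+o(1))\log\nu$, and then $\P(A_T)\ge\nu^{-2-o(1)}$.

For the last assertion, take $t_n$ from \ref{F2} and set
\[
T_n=2\log\log(1/t_n),\qquad\nu_n=\sqrt{T_n/t_n}.
\]
Then $W_{\nu_n}^t=t+o(T_n)$ uniformly on $[0,T_n]$, and $e^{T_n/2}\sim\log\nu_n$. For large $n$, condition (a) holds with $T=L^s=T_n$. For the datum $\nu_n^2(\log\nu_n)^{-q}\theta^0$, the left side of \eqref{eq:crit} is at least
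\[
(\log\nu_n)^{-q}e^{T_n/2-o(T_n)}=(\log\nu_n)^{1-q-o(1)},
\]
which tends to infinity.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $L^s=\nu2^n$. The path $L^{-s}W_\nu^{L^{2s}t}$ then equals $W_{2^{-n}}^t$, for every $\nu$.

Suppose that $s>d/2$. By \ref{F3}, almost surely $\sup_{t\le\ep}|W^t_{2^{-n}}|\le\ep$ for infinitely many $n$. For these $n$, condition (a) holds with $T=\ep L^{2s}$. The left side of \eqref{eq:crit} equals $\ep\nu^{-2}L^{2s-d}\int_{B_L}\theta^0dx$, which is unbounded.

Suppose that $s=d/2<2$. For each integer $j\geq1$, the event
\[
\{W^t\ge-\tfrac12+t/\ep\text{ for all }t\le j\}
\]
has positive probability. By \ref{F3}, almost surely, for every $j$, the path $W_{2^{-n}}$ lies in this event for infinitely many $n$. For these $n$, condition (b) holds with $T=jL^{2s}$. The left side of \eqref{eq:crit} equals $j\nu^{-2}\int_{B_L}\theta^0dx$, which exceeds $C_*$ for large $j$ and $n$.

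In both cases the exceptional null set depends neither on $\nu$ nor on $\theta^0$.
\end{proof}

\end{document}
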